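\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bG}{\overline{\Gamma}}
\newcommand{\gt}{[\ell(\cdot),r(\cdot)]}

\title{A short solution of the Skorokhod problem\\ in a time-dependent interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burdzy, Kang and Ramanan showed that the extended Skorokhod problem
between two c\`adl\`ag boundaries has a unique solution, given by an
explicit formula. We give a short proof of their theorem. The boundaries
may touch, jump or be infinite. The formula yields two inequalities
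between its values at two times, and these imply that it solves the
problem. The proof needs neither an approximation nor a sequence of
alternating hitting times.
\end{abstract}

\section{Introduction}

This note is about keeping a path between two moving boundaries by
pushing it only when it lies on one of them. If the boundaries meet, the
push may have infinite variation, and the right formulation is the
extended Skorokhod problem. Burdzy, Kang and Ramanan
\cite[Theorem 2.6]{BKR} proved that this problem has exactly one
solution, that the solution is given by a sup--inf formula, that it
depends continuously on the data, and that it solves the ordinary
Skorokhod problem when the boundaries stay apart. We prove all four
assertions under the same hypotheses. The comparison results and the
results on local time in \cite{BKR} are not treated here.

The idea is as follows. With a single upper boundary, the accumulated
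downward push $x$ is the running supremum of a given function $a$, so
that $x(t)=x(s)\vee\sup_{(s,t]}a$ for $s<t$. To see that $x$ can increase
only where $x=a$, one needs just the inequality ``$\leq$'' in this
identity. That inequality survives when a lower boundary is added, and it
can be read off from the sup--inf formula, together with its mirror
image. Each boundary can then be handled separately, and it makes no
difference whether the two ever meet.

The earlier proofs known to us follow one of two routes. The first is
that of Kruk, Lehoczky, Ramanan and Shreve \cite{KLRS1,KLRS2}, who
obtained the formula for a fixed interval (a related formula for paths of
bounded variation is in \cite{CSS}). They construct alternating hitting
times, show that these tend to infinity, and evaluate the formula between
consecutive times. Slaby \cite{Sl1}, Hilbert, Jarni and Ouknine
\cite{HJO} and Li \cite{Li} carry this method over to moving boundaries,
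regulated paths and nonlinear constraints, respectively. It requires the
boundaries to be separated, so a further step is needed to reach the
extended problem; see \cite{Sl2}. The second route is that of \cite{BKR}.
There the formula is checked by induction for step functions, solutions
are shown to be stable under uniform limits, and general data are
approximated. The ordinary problem is then recovered by differentiation
of measures. The proof below dispenses with all of these steps.

Several of its ingredients are borrowed. First, we split the supremum in
the formula at an intermediate time, as is done in
\cite[Lemma 2.1]{KLRS1} and in \cite{Li}. These are the closest earlier
arguments. They use the splitting to bound oscillations and so to prove
that the formula is c\`adl\`ag; our observation is that it gives the
whole existence theorem. Second, the uniqueness proof is the standard
one, condensed from \cite[Proposition 2.8]{BKR}. Third, the decomposition
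of a non-contact set into countably many intervals appears in the proof
of \cite[Theorem 3.4]{KLRS1}. Finally, regarding the push itself as a
function confined between two obstacles is the point of view of the play
operator in the theory of hysteresis \cite{KP,GL}. No result from these
works is assumed.

After fixing notation, we define the two problems and compare them in
Section \ref{subs-def}. Section \ref{subs-formula} contains the theorem
and its proof.

\subsection{Notation}

Let $\D$, $\D^-$ and $\D^+$ be the spaces of right-continuous functions
on $[0,\infty)$ with left limits, whose values and left limits lie in
$\R$, $[-\infty,\infty)$ and $(-\infty,\infty]$, respectively. By
compactness, on bounded intervals a function in $\D^-$ is bounded above
and a function in $\D^+$ is bounded below. Throughout, $\psi\in\D$,
$\ell\in\D^-$, $r\in\D^+$ and $\ell\leq r$.

\emph{Every function on $[0,\infty)$ is extended by $0$ to negative
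times.} In particular $f(0-)=0$. If $f\in\D$ is non-decreasing on $\R$,
then $df$ is its Lebesgue--Stieltjes measure, which has mass $f(0)$ at
the origin.

We write $\wedge$ for minimum, $\vee$ for maximum and $c^+$ for
$c\vee0$. We set $\|f-g\|_T\doteq\sup_{[0,T]}|f-g|$, where equal infinite
values are at distance $0$. The abbreviations SP and ESP stand for
Skorokhod problem and extended Skorokhod problem.

\section{Reflection Between Two Moving Boundaries}

The SP goes back to Skorokhod \cite{Sko}, who used it to construct
reflected diffusions on a half-line. The ESP, in which the push need not
have finite variation, was formulated for fixed domains by Ramanan
\cite{Ram}. We use the time-dependent versions from
\cite[Definitions 2.1 and 2.2]{BKR}.

\subsection{Definitions and a First Property}
\label{subs-def}

\begin{defn}[Skorokhod problem]
\label{def-sp}
A pair $(\phi,\eta)\in\D\times\D$ solves the SP on $\gt$ for $\psi$ if
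\begin{enumerate}
\item $\phi=\psi+\eta$ and $\ell\leq\phi\leq r$;
\item $\eta=\eta_\ell-\eta_r$ for some $\eta_\ell,\eta_r\in\D$ that are
non-decreasing on $\R$ and satisfy
\[
 d\eta_\ell(\{\phi>\ell\})=0,\qquad d\eta_r(\{\phi<r\})=0.
\]
\end{enumerate}
When the solution is unique, we write $\phi=\Gamma_{\ell,r}(\psi)$.
\end{defn}

\begin{defn}[Extended Skorokhod problem]
\label{def-esp}
A pair $(\phi,\eta)\in\D\times\D$ solves the ESP on $\gt$ for $\psi$ if
\begin{enumerate}
\item $\phi=\psi+\eta$ and $\ell\leq\phi\leq r$;
\item whenever $0\leq s\leq t$,
\[
 \phi<r\text{ on }(s,t]\ \Rightarrow\ \eta(t)\geq\eta(s),\qquad
 \phi>\ell\text{ on }(s,t]\ \Rightarrow\ \eta(t)\leq\eta(s);
\]
\item whenever $t\geq0$,
\[
 \phi(t)<r(t)\ \Rightarrow\ \eta(t)\geq\eta(t-),\qquad
 \phi(t)>\ell(t)\ \Rightarrow\ \eta(t)\leq\eta(t-).
\]
\end{enumerate}
When the solution is unique, we write $\phi=\bG_{\ell,r}(\psi)$.
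\end{defn}

From now on, properties 1, 2 and 3 are those of Definition
\ref{def-esp}. The next proposition corresponds to
\cite[Proposition 2.3 and Corollary 2.4]{BKR}. It is needed only for the
last assertion of the theorem.

\begin{prop}
\label{prop-sp}
Every solution of the SP solves the ESP. The converse holds if
$\inf_{t\geq0}(r(t)-\ell(t))>0$.
\end{prop}

\begin{proof}
Let $(\phi,\eta)$ solve the SP, and let $I$ be $(s,t]$ or $\{t\}$. The
increment of $\eta$ over $I$ is $d\eta_\ell(I)-d\eta_r(I)$. The first
term vanishes if $\phi>\ell$ on $I$, and the second vanishes if $\phi<r$
on $I$. This gives properties 2 and 3.

Now let $(\phi,\eta)$ solve the ESP with separated boundaries, and fix
$t\geq0$. The subsets $\{\phi=\ell\}$ and $\{\phi=r\}$ of $[0,\infty)$
cannot both accumulate at $t$ from the same side, since that would force
$\ell(t-)=r(t-)$ or $\ell(t)=r(t)$. By property 2, the locally bounded
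function $\eta$ is therefore monotone on each of $(t-\varepsilon,t)$ and
$(t,t+\varepsilon)$ for some $\varepsilon>0$. So it has finite variation
near $t$, and hence on every compact interval. Let $\eta_\ell(t)$ and
$\eta_r(t)$ be its positive and negative variations on $(-\infty,t]$, so
that $\eta=\eta_\ell-\eta_r$.

Put $G\doteq\{\phi>\ell\}$. If $[s,t]\subset G$, then by properties 2 and
3 the function $\eta$ is non-increasing on $[s,t]$ and has no upward jump
at $s$. Thus $d\eta_\ell([s,t])=0$. By right continuity, the connected
components of $G$ are intervals of positive length, so $G$ is a countable
union of compact intervals. Hence $d\eta_\ell(G)=0$, and in the same way
$d\eta_r(\{\phi<r\})=0$.
\end{proof}

\subsection{The Explicit Formula and Its Proof}
\label{subs-formula}

\begin{theorem}[Burdzy, Kang and Ramanan]
\label{th-main}
Let $\ell\in\D^-$ and $r\in\D^+$ satisfy $\ell\leq r$. For every
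$\psi\in\D$, the ESP on $\gt$ has exactly one solution. It is given by
$\bG_{\ell,r}(\psi)=\psi-\Xi_{\ell,r}(\psi)$, where
\begin{equation}
\label{def-Xi}
\begin{split}
 \Xi_{\ell,r}(\psi)(t)\doteq{}&
 \Big[(\psi(0)-r(0))^+\wedge\inf_{u\in[0,t]}(\psi(u)-\ell(u))\Big]\\
 &\vee\sup_{s\in[0,t]}
 \Big[(\psi(s)-r(s))\wedge\inf_{u\in[s,t]}(\psi(u)-\ell(u))\Big].
\end{split}
\end{equation}
The map $(\ell,r,\psi)\mapsto\bG_{\ell,r}(\psi)$ is continuous for
uniform convergence on compact sets. If
$\inf_{t\geq0}(r(t)-\ell(t))>0$, then the SP also has exactly one
solution, and $\Gamma_{\ell,r}=\bG_{\ell,r}$.
\end{theorem}

We begin with uniqueness.

\begin{prop}
\label{prop-uniq}
The ESP on $\gt$ for $\psi$ has at most one solution.
\end{prop}

\begin{proof}
Given two solutions, put $h\doteq\phi-\phi'=\eta-\eta'$. Wherever $h>0$,
we have $\phi>\ell$ and $\phi'<r$. Suppose that $h(t)>0$, and let
$\tau\doteq\sup\{u\leq t:h(u)\leq0\}\in[0,t]$. Since $h>0$ on $(\tau,t]$,
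property 2 gives $h(\tau)\geq h(t)>0$. Property 3 then gives
$h(\tau-)\geq h(\tau)>0$. So $h>0$ on $(\tau-\varepsilon,t]$ for some
$\varepsilon>0$, contrary to the choice of $\tau$. Thus $h\leq0$, and
$h=0$ by symmetry.
\end{proof}

For existence, set
\[
 a\doteq\psi-r\in\D^-,\qquad b\doteq\psi-\ell\in\D^+,
\]
so that $a\leq b$, and $a=b=0$ at negative times. Define
\begin{equation}
\label{def-x}
 x(t)\doteq\sup_{v\leq t}\Big[a(v)\wedge\inf_{[v,t]}b\Big],
 \qquad t\in\R.
\end{equation}
Then $x=\Xi_{\ell,r}(\psi)$. Indeed, $x$ vanishes at negative times, and
for $t\geq0$ the terms with $v<0$ all equal $0\wedge\inf_{[0,t]}b$. Their
maximum with the term $v=0$ is the first bracket in \eqref{def-Xi}.

\begin{lemma}
\label{lem-key}
We have $a\leq x\leq b$ and, for all real $s<t$,
\begin{equation}
\label{key}
 x(s)\wedge\inf_{(s,t]}b\ \leq\ x(t)\ \leq\ x(s)\vee\sup_{(s,t]}a.
\end{equation}
\end{lemma}

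\begin{proof}
In \eqref{def-x}, the term $v=t$ equals $a(t)$, and no term exceeds
$b(t)$. The terms with $v\leq s$ have supremum exactly
$x(s)\wedge\inf_{(s,t]}b$. Each term with $v\in(s,t]$ is at most $a(v)$.
\end{proof}

\begin{prop}
\label{prop-exist}
The pair $(\phi,\eta)\doteq(\psi-x,-x)$ solves the ESP on $\gt$ for
$\psi$.
\end{prop}

\begin{proof}
We first show that $x\in\D$. Taking $s<0$ in \eqref{key} shows that $x$
is bounded on bounded intervals. As $t\downarrow s$, the two bounds in
\eqref{key} tend to $x(s)\wedge b(s)=x(s)$ and $x(s)\vee a(s)=x(s)$, so
$x$ is right-continuous. Also, \eqref{key} gives
$\limsup_{u\uparrow t}x(u)\leq x(s)\vee\sup_{(s,t)}a$ for every $s<t$.
Taking the lower limit as $s\uparrow t$ and using $a\leq x$, we get
\[
 \limsup_{u\uparrow t}x(u)\leq
 \Big(\liminf_{s\uparrow t}x(s)\Big)\vee a(t-)
 =\liminf_{s\uparrow t}x(s).
\]
So $x$ has left limits.

Property 1 is the statement $a\leq x\leq b$. The substitution
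$(x,a,b)\mapsto(-x,-b,-a)$ preserves the inequalities of Lemma
\ref{lem-key} and exchanges the two implications in each of properties 2
and 3. It is therefore enough to derive the first implication of each
from those inequalities. Note that $\phi<r$ means $x>a$.

For property 2, suppose that $0\leq s<t$ and $x(s)<x(t)$. We must find a
point of $(s,t]$ at which $x=a$. Choose $c$ with $x(s)<c<x(t)$. By
\eqref{key}, the set $\{u\in(s,t]:a(u)>c\}$ is not empty; let $\tau$ be
its infimum. Right continuity gives $a(\tau)\geq c>x(s)\geq a(s)$, so
$\tau\in(s,t]$. Since $a\leq c$ on $(s,\tau)$, a second use of
\eqref{key} yields
\[
 a(\tau)\leq x(\tau)\leq x(s)\vee\sup_{(s,\tau]}a=a(\tau).
\]

For property 3, fix $t\geq0$ and let $s\uparrow t$ in \eqref{key}. This
gives
\[
 x(t)\leq x(t-)\vee a(t-)\vee a(t)=x(t-)\vee a(t).
\]
Hence $x(t)>a(t)$ implies $x(t)\leq x(t-)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
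Propositions \ref{prop-uniq} and \ref{prop-exist} give uniqueness,
existence and the formula, and Proposition \ref{prop-sp} then gives the
last assertion. If $a$ and $b$ are each changed by at most $\varepsilon$
on $[0,T]$, then for $t\leq T$ so is every term in \eqref{def-x}, and
hence so is $x(t)$. For two sets of data, it follows that
\[
 \|\bG_{\ell,r}(\psi)-\bG_{\ell',r'}(\psi')\|_T
 \leq2\|\psi-\psi'\|_T+\big(\|\ell-\ell'\|_T\vee\|r-r'\|_T\big),
\]
which proves continuity.
\end{proof}

\begin{remark}
The proof of Proposition \ref{prop-exist} used nothing about $x$ except
the inequalities of Lemma \ref{lem-key}. By uniqueness, these
inequalities characterize $\Xi_{\ell,r}(\psi)$ among all functions on
$\R$, with no regularity assumed. They could thus serve as a definition
of the ESP.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BKR}
K.~Burdzy, W.~Kang and K.~Ramanan,
\emph{The Skorokhod problem in a time-dependent interval},
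Stochastic Process. Appl. \textbf{119} (2009), 428--452;
arXiv:0712.2863.

\bibitem{CSS}
W.~L.~Cooper, V.~Schmidt and R.~F.~Serfozo,
\emph{Skorohod--Loynes characterizations of queueing, fluid, and
inventory processes}, Queueing Syst. \textbf{37} (2001), 233--257.

\bibitem{GL}
R.~Ghomrasni and R.~{\L}ochowski,
\emph{The play operator, the truncated variation and the generalisation
of the Jordan decomposition}, arXiv:1311.6405.

\bibitem{HJO}
A.~Hilbert, I.~Jarni and Y.~Ouknine,
\emph{Stochastic differential equations with respect to optional
semimartingales and two reflecting regulated barriers},
arXiv:2202.12862.

\bibitem{KP}
M.~A.~Krasnosel'ski\u{\i} and A.~V.~Pokrovski\u{\i},
\emph{Systems with Hysteresis}, Springer, Berlin, 1989.

\bibitem{KLRS1}
{\L}.~Kruk, J.~Lehoczky, K.~Ramanan and S.~Shreve,
\emph{An explicit formula for the Skorokhod map on $[0,a]$},
Ann. Probab. \textbf{35} (2007), 1740--1768.

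\bibitem{KLRS2}
{\L}.~Kruk, J.~Lehoczky, K.~Ramanan and S.~Shreve,
\emph{Double Skorokhod map and reneging real-time queues},
IMS Collections \textbf{4} (2008), 169--193.

\bibitem{Li}
H.~Li,
\emph{The Skorokhod problem with two nonlinear constraints},
Probab. Math. Statist., doi:10.37190/0208-4147.00138;
arXiv:2306.16711.

\bibitem{Ram}
K.~Ramanan,
\emph{Reflected diffusions defined via the extended Skorokhod map},
Electron. J. Probab. \textbf{11} (2006), 934--992.

\bibitem{Sko}
A.~V.~Skorokhod,
\emph{Stochastic equations for diffusion processes in a bounded region},
Theory Probab. Appl. \textbf{6} (1961), 264--274.

\bibitem{Sl1}
M.~Slaby,
\emph{Explicit representation of the Skorokhod map with time dependent
boundaries}, Probab. Math. Statist. \textbf{30} (2010), 29--60.

\bibitem{Sl2}
M.~Slaby,
\emph{An explicit representation of the extended Skorokhod map with two
time-dependent boundaries}, J. Probab. Stat. (2010), Article ID 846320.

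\end{thebibliography}

\end{document}
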